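\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

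\begin{document}

\title[The uniform DKW inequality and its gaussian limit]{The uniform Dvoretzky-Kiefer-Wolfowitz inequality and its gaussian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an isotropic random vector and let $A$ be a set of directions. By the central limit theorem, the uniform Kolmogorov distance between the empirical and true distributions of $\inr{X,x}$, $x\in A$, is asymptotically at least of order $\Gamma/\sqrt m$, where $\Gamma$ is the size of the limiting Brownian bridge. We prove the matching upper bound for every $A$ and every sample size $m$. No logarithm is lost and the marginals need not have densities. The result covers all vectors with independent subexponential coordinates and all log-concave vectors. For iid coordinates, it holds if and only if the tails are subexponential.

For bounded independent coordinates, and in particular for the Bernoulli vector, we determine the distance up to constants for each $A$ and each $m$. We also show that, for independent subexponential coordinates in infinite dimension, the half-spaces with normals in $A$ form a Donsker class as soon as they are pregaussian.
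\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^d$ and let $X_1,\dots,X_m$ be independent copies of $X$, with empirical measure $\P_m$. For $x\in\R^d$ write
\[ S_x=\inr{X,x},\qquad F_x(t)=\P(S_x\le t),\qquad F_{m,x}(t)=\P_m(S_x\le t). \]
The Dvoretzky-Kiefer-Wolfowitz (DKW) inequality \cite{DKW,Massart} states that for a fixed $x$, $\|F_{m,x}-F_x\|_{L_\infty}\le\sqrt\Delta$ with probability at least $1-2\exp(-2\Delta m)$. It holds for every law, continuous or not, and at every sample size it gives the order predicted by the Brownian bridge.

Bartl and Mendelson \cite{BM} asked what remains of this when $x$ ranges over a set $A\subset\R^d\setminus\{0\}$. For linear functionals, their question reads as follows.

\begin{tcolorbox}
\begin{question}\label{qu}
For which $X$, and from which value of $\Delta$ onwards, does
\[ \sup_{x\in A}\|F_{m,x}-F_x\|_{L_\infty}\le\sqrt\Delta \]
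hold with probability at least $1-2\exp(-c\Delta m)$?
\end{question}
\end{tcolorbox}

By the bounded differences inequality, this is a question about
\[ D_m(A)=\E\sup_{x\in A}\|F_{m,x}-F_x\|_{L_\infty}. \]
To avoid measurability issues, $A$ is countable and suprema in $t$ are taken over the rationals.

\subsection{The current state of the art}

VC theory gives $D_m(A)\lesssim\sqrt{d/m}$, regardless of $A$. The main result of \cite{BM} takes the geometry of $A\subset S^{d-1}$ into account. If $X$ is isotropic and its marginals have subexponential tails and bounded densities, then it suffices that
\begin{equation}\label{eq:BM}
\Delta\gtrsim\frac{\gamma_1(A)}{m}\log^2\Big(\frac{em}{\gamma_1(A)}\Big),
\end{equation}
where $\gamma_1(A)\ge1$ is Talagrand's functional for the Euclidean metric. For the gaussian vector and large $m$ this is optimal up to logarithmic factors \cite{BMgauss}.

Without densities, \eqref{eq:BM} fails completely. Let $X$ be the Bernoulli vector, uniformly distributed on $\{-1,1\}^d$. It is shown in \cite{BM} that there are sets $A$ with arbitrarily small diameter and bounded $\gamma_1(A)$ for which $D_m(A)$ is of constant order. Question \ref{qu} therefore remained open for one of the most basic random vectors.

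One obstruction is present for every $X$. Let $\cH$ be the class of half-spaces $\{S_x\le t\}$, where $x\in A$ and $t\in\R$, and put $\rho(B,B')=\P(B\sd B')$. A sequence $(\cB_s)_{s\ge0}$ of families of events is \emph{admissible} if $|\cB_0|=1$ and $|\cB_s|\le2^{2^s}$. Set
\[ \Gamma(A)=\inf\sup_{H\in\cH}\sum_{s\ge0}2^{s/2}\sqrt{\rho(H,\cB_s)}, \]
where the infimum is over all admissible sequences. Since $\cH$ has $\rho$-diameter one, $\Gamma(A)\ge1/2$. By the majorizing measures theorem \cite{Tal}, $\Gamma(A)\sim1+\E\sup_{H\in\cH}|\mathbb G_H|$, where $\mathbb G$ is the Brownian bridge indexed by $\cH$. The central limit theorem thus rules out any threshold $\Delta\ge C/m$ with $C$ much smaller than $\Gamma^2(A)$.

For a general class of sets the Brownian bridge gives no upper bound. A class may contain very many sets of tiny measure. These barely affect the gaussian process, and yet one of them may contain most of the sample.

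\subsection{The main results}

We show that for half-spaces the gaussian limit is the only obstruction, under the following assumption.

\begin{assumption}\label{ass}
$X$ is isotropic, and for some $L\ge1$:
\begin{enumerate}[(a)]
\item $\E\varphi(X)\le\E\varphi(Y)$ for all convex $\varphi$, where $Y$ is a centred random vector that satisfies the Poincar\'e inequality $\mathrm{Var}\,\varphi(Y)\le L^2\E|\nabla\varphi(Y)|^2$ for all smooth $\varphi$;
\item $\P(|PX-v|\le\sqrt n/L)\le L\exp(-n/L)$ for every $n$, every orthogonal projection $P$ of rank $n$ and every $v\in\R^d$.
\end{enumerate}
\end{assumption}

Part (b) is void for small $n$, so the marginals of $X$ may have large atoms. The assumption holds with a dimension-free $L$ for (see Section \ref{sec:examples})
\begin{enumerate}[$\cdot$]
\item isotropic vectors with independent, uniformly subexponential coordinates;
\item isotropic log-concave vectors;
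\item isotropic vectors with subgaussian concentration for convex Lipschitz functions.
\end{enumerate}

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
If $X$ satisfies Assumption \ref{ass}, there are constants $c_1,c_2>0$, depending only on $L$, such that for every $A$,
\[ c_1\Gamma(A)\le\liminf_{m\to\infty}\sqrt m\,D_m(A)\le\sup_{m\ge1}\sqrt m\,D_m(A)\le c_2\Gamma(A). \]
In particular, for every $m$ and every $\Delta\ge4c_2^2\,\Gamma^2(A)/m$, with probability at least $1-\exp(-\Delta m/2)$,
\[ \sup_{x\in A}\|F_{m,x}-F_x\|_{L_\infty}\le\sqrt\Delta. \]
\end{theorem}
\end{tcolorbox}

So $\Gamma^2(A)/m$ is the best threshold of the form $C/m$, for each $X$ and each $A$ individually. This explains the counterexample from \cite{BM}, which is essentially $A=\{e_1+\delta e_j:2\le j\le d\}$. For the Bernoulli vector and any $\delta\in(0,1)$, the half-spaces $\{S_x\le1\}$ are at mutual $\rho$-distance $1/4$. Hence $\Gamma^2(A)\sim\log d$, although $A$ has Euclidean diameter of order $\delta$.

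For iid coordinates we obtain a necessary and sufficient condition on $X$.

\begin{theorem}\label{thm:iff}
Let $\zeta$ have mean zero and variance one, and let the coordinates of $X$ be independent copies of $\zeta$. The following are equivalent.
\begin{enumerate}[(1)]
\item There is $C$ such that $D_m(A)\le C\,\Gamma(A)/\sqrt m$ for all $d$, $A$ and $m$.
\item There is $R$ such that $\P(|\zeta|\ge u)\le2\exp(-u/R)$ for all $u\ge0$.
\end{enumerate}
\end{theorem}

Part (b) of Assumption \ref{ass} cannot be omitted either, even for subgaussian vectors (Section \ref{sec:needb}).

\subsection{The exact order at every sample size}

Theorem \ref{thm:main} determines $\sup_m\sqrt m\,D_m(A)$. For a given $m$ the deviation may be smaller, and for bounded independent coordinates we determine it completely. The answer involves the inverse of L\'evy's concentration function,
\[ \sigma_x(\eps)=\min\{|I|:\ I\text{ is a closed interval and }\P(S_x\in I)\ge\eps\},\qquad0<\eps<1, \]
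and the gaussian mean-width $\ell_*(Z)=\E\sup_{z\in Z}\inr{G,z}$.

\begin{definition}\label{def:feasible}
Let $m^{-1/2}\le\eps<1$ and $k=\eps m$. We call $\eps$ \emph{feasible} if both of the following hold.
\begin{enumerate}[(1)]
\item Some admissible sequence satisfies $\sup_{H\in\cH}\sum_{2^s\le k}2^{s/2}\sqrt{\rho(H,\cB_s)}\le\eps\sqrt m$.
\item There are a family $\cV$ of at most $e^k$ subspaces of dimension at most $\sqrt k$, and a set $Z\subset B_2^d$ with $\ell_*(Z)\le\sqrt k$, such that every $x\in A$ satisfies
\[ x\in V+\sigma_x(\eps)\,(B_1^d+Z)\qquad\text{for some }V\in\cV. \]
\end{enumerate}
Let $\eps_m(A)$ be the infimum of the feasible numbers, and $\eps_m(A)=1$ if there are none.
\end{definition}

\begin{tcolorbox}
\begin{theorem}\label{thm:bernoulli}
Let $X$ be isotropic, with independent coordinates that are bounded by $R$. There are constants $c_1,c_2>0$, depending only on $R$, such that for every $A$ and every $m$,
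\[ c_1\eps_m(A)\le D_m(A)\le c_2\eps_m(A). \]
\end{theorem}
\end{tcolorbox}

This is a counterpart, for empirical distribution functions, of the Bednorz-Lata\l a theorem \cite{BL} on Bernoulli processes. Condition (1) is the gaussian limit, truncated at the resolution of the sample. Condition (2) says that, modulo a few subspaces, $A$ is too small to move $\eps m$ sample points across an interval of mass $\eps$.

\begin{remark}
Theorem \ref{thm:main} does not contain the result of \cite{BM}. That result applies to general function classes and does not need Assumption \ref{ass}(b). Also, \eqref{eq:BM} can be the better bound for a given $m$ if $\Gamma(A)$ is dominated by scales that the sample does not resolve. We do not have a two-sided bound at every sample size under Assumption \ref{ass} alone.
\end{remark}

\subsection{Related literature, structure, and notation}

\emph{Related literature:}
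The closest works are \cite{BM,BMgauss}; see also \cite{LM}. From \cite{BM} we take the idea of chaining with sets at coarse scales and with linear forms at fine scales, and the type of example used in Section \ref{sec:assumptions}. Gin\'e and Zinn \cite{GZ} and Talagrand \cite{TalSets} characterised Donsker classes of sets by pregaussianity together with a condition on the trace of the class on a random sample. In our setting the second condition turns out to be automatic. Kuelbs, Kurtz and Zinn \cite{KKZ} gave sufficient conditions for the central limit theorem for the empirical distribution functions of a stochastic process.

Several ideas in the proofs are borrowed. The principle that an event of non-negligible probability can bias only a few directions is familiar from Chang's lemma \cite{Chang}. Lemma \ref{lem:reg} is an energy increment argument, as in regularity lemmas \cite{FK}. Section \ref{sec:bernoulli} uses Marton's coupling \cite{Marton} and the main theorem of \cite{BL}.

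\emph{Structure:}
Section \ref{sec:overview} outlines the proof of Theorem \ref{thm:main} and Section \ref{sec:proof} carries it out. Theorem \ref{thm:bernoulli} is proved in Section \ref{sec:bernoulli} and Theorem \ref{thm:iff} in Section \ref{sec:assumptions}. Section \ref{sec:clt} contains the central limit theorem. The Appendix expresses the entropy of $\cH$ through the Euclidean geometry of $A$.

\emph{Notation:}
Positive constants $c,c_1,\dots$ depend only on $L$ (or $R$) unless stated otherwise, and $c$ may change from line to line. We write $|x|$ for the Euclidean norm, $X(j)$ for the $j$-th coordinate of $X$, and $P_V$ for the orthogonal projection onto $V$. The element of $\cB_s$ nearest to $H$ is $\pi_sH$. Let $Q_x(\tau)=\sup_t\P(|S_x-t|\le\tau)$. Cutting an interval into equal pieces shows that for every integer $N\ge1$,
\begin{equation}\label{eq:sigma}
\sigma_x(N\eps)\ge N\sigma_x(\eps),\qquad\text{and}\qquad Q_x(N\sigma)\le4N\eps\quad\text{if }0<\sigma\le\sigma_x(\eps).
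\end{equation}

\section{Proof overview}\label{sec:overview}

Let $\eps\sim\Gamma(A)/\sqrt m$, $k=\eps m$ and $2^{s_0}\sim k$. Bernstein's inequality controls the chain $\pi_0H,\dots,\pi_{s_0}H$. Beyond $s_0$ it is too weak, and the task is to show that $\P_m(H\sd\pi_{s_0}H)\lesssim\eps$ for all $H\in\cH$.

\vspace{0.5em}\noindent\emph{Step 1:}
A slab is a difference of two half-spaces, so $\cB_s$ also approximates slabs. If $S_x$ is nearly constant on most of an event $W$, then $x$ is close to a subspace of dimension $O(\log(e/\P(W)))$ that depends only on $W$. We apply this to thin slabs, chosen by averaging in the region where $S_x$ is most concentrated. The unused part of the chain of sets then becomes a Euclidean chain of subspaces that converges to $x$.

\vspace{0.5em}\noindent\emph{Step 2:}
Write $x=v+z$, with $v$ in the first subspace. Half-spaces with normals in a few low-dimensional subspaces are handled by VC theory. It remains to count the sample points at which $|S_z|$ exceeds $|S_v-t|$. Such points lie near the hyperplane $\{S_v=t\}$, and conditioning on this could enlarge $S_z$ by a logarithmic factor. That happens only in a few directions, which we add to the subspace.

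\vspace{0.5em}\noindent\emph{Step 3:}
The count is dominated by a convex function of $z$. It therefore suffices to estimate it on each link of the Euclidean chain separately.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $X$ satisfies Assumption \ref{ass}. Events and functions may depend on other random variables defined on the same probability space as $X$, and $\P_m$ is the empirical measure of a sample from that space. We take $\alpha=1$. If $Y$ is a multiple of the standard gaussian vector, $\alpha=2$ is allowed as well; this is used in Section \ref{sec:bernoulli}.

\subsection{Preliminary estimates}

The Poincar\'e inequality implies exponential concentration \cite{GM}. Hence, for a convex $1$-Lipschitz function $\varphi$, a unit vector $z$ and $u\ge0$,
\begin{gather}
\E\big(\varphi(X)-\E\varphi(Y)-u\big)_+\le c\exp(-u/c),\label{eq:conc}\\
\E(|S_z|-u)_+\le\E(|\inr{Y,z}|-u)_+\le c\exp(-u^\alpha/c).\label{eq:tail}
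\end{gather}

For a subspace $U$, let $\Aff(U)$ be the set of functions $S_u+t$ with $u\in U$ and $t\in\R$. We use three standard facts from VC theory; see \cite[Section 2.6]{VW} and \cite[Theorem 5.1]{BBL}.
\begin{enumerate}[(V1)]
\item For a fixed function $h$, the sets $\{f>h\}$, $f\in\Aff(U)$, have at most $(en)^{\dim U+1}$ traces on any $n$ points.
\item The classes $\{1_{\{f\le0\}}:f\in\Aff(U)\}$ and $\{e^{-|f|}:f\in\Aff(U)\}$ have $\eta$-nets in $L_1(\P)$ of cardinality at most $(e/\eta)^{c(\dim U+1)}$.
\item Let $k\ge1$. If a class of events has at most $e^r$ traces on any $2m$ points, then with probability at least $1-e^{-k}$ all its members satisfy $\P_m(B)\le2\P(B)+c(r+k)/m$.
\end{enumerate}

The next two lemmas show that conditioning can shrink, or enlarge, only a few marginals. They hold with a common constant $K=K(L)\ge1$.

\begin{lemma}\label{lem:flat}
There is $\kappa=\kappa(L)>0$ with the following property. To every event $W$ with $p=\P(W)>0$ one can assign a subspace $V(W)$ of dimension at most $K\log(e/p)$ such that, for every $x\in\R^d$ and every interval $I$,
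\[ \P(S_x\in I\mid W)\ge1-\kappa\quad\Longrightarrow\quad\dist(x,V(W))\le K|I|. \]
\end{lemma}

\begin{proof}
Let $T$ be the set of $y$ for which $\P(|S_y-b|\le1/2\mid W)\ge1-\kappa$ for some $b\in\R$, and set $n=\lfloor8L\log(2L/p)\rfloor+1$. By scaling, it suffices to find a subspace $V$ with $\dim V<n$ and $T\subset V+4LB_2^d$. By compactness of the Grassmannian, it suffices to do so for each bounded subset $T'$ of $T$.

We may assume that $T'$ spans a space of dimension at least $n$. Choose $y_1,\dots,y_n\in T'$ that span a parallelepiped of at least half the maximal volume, and let $V_i$ be the span of $\{y_j:j\ne i\}$. Then $\dist(y,V_i)\le2\dist(y_i,V_i)$ for all $y\in T'$. So we only have to exclude that $\dist(y_i,V_i)>2L$ for every $i$. Suppose that this is the case.

Let $b_i$ correspond to $y_i$. By Markov's inequality, on at least half of $W$ the inequality $|S_{y_i}-b_i|\le1/2$ holds for at least $(1-2\kappa)n$ indices. For a small enough $\kappa\le1/4$, there are at most $e^{n/8L}$ such sets of indices. Hence there is a set $J$ with $|J|\ge n/2$ and
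\begin{equation}\label{eq:box}
\P\big(|S_{y_i}-b_i|\le1/2\text{ for all }i\in J\big)\ge\tfrac p2e^{-n/8L}.
\end{equation}
Let $(y_i^*)_{i\in J}$ be the basis dual to $(y_i)_{i\in J}$ in their span, so that $|y_i^*|\le1/2L$. The operator $Ma=\sum_{i\in J}a_iy_i^*$ satisfies $\|M\|_{HS}^2\le|J|/4L^2$. Thus at least $|J|/2$ of its singular values are at most $1/(\sqrt2L)$. Let $P$ be the projection onto the span of the corresponding left singular vectors, and let $r\ge|J|/2$ be its rank.

We have $PX=PM(S_{y_i})_{i\in J}$. So on the event in \eqref{eq:box}, $|PX-PMb|\le\sqrt r/L$. By Assumption \ref{ass}(b) this has probability at most $Le^{-n/4L}$, contradicting the choice of $n$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $0<p\le1/2$ and let $w$ be a function with $0<w\le p^{-1}\E w<\infty$. There is a subspace $V(w)$ of dimension at most $Kp^{-1/8}$ such that
\[ \E\,w\exp(|S_z|^\alpha)\le K\,\E w\qquad\text{for all }z\perp V(w)\text{ with }|z|\le1/K. \]
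\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure with density $w/\E w$. By \eqref{eq:tail} there are constants $\beta$ and $c_1$ such that the convex functions $\phi_j(a)=(|a|-\beta j^{1/\alpha})_+$ satisfy
\[ \E\phi_j(S_z)\le\E\phi_j(\inr{Y,z})\le c_1e^{-33j} \]
for all unit vectors $z$ and integers $j\ge0$. Call a unit vector $z$ \emph{$j$-bad} if $\E_\nu\phi_j(S_z)>2c_1e^{-j}$. Since $\nu\le\P/p$, there are no $j$-bad vectors when $e^{32j}\ge1/p$.

Let $z_1,\dots,z_n$ be orthonormal and $j$-bad. The function $\varphi=n^{-1/2}\sum_i\phi_j(\inr{\cdot,z_i})$ is convex and $1$-Lipschitz. Applying \eqref{eq:conc} with $u=c\log(e/p)$,
\[ 2c_1\sqrt n\,e^{-j}\le\E_\nu\varphi(X)\le\E\varphi(Y)+c\log(e/p)\le c_1\sqrt n\,e^{-j}+c\log(e/p). \]
Thus $n\le ce^{2j}\log^2(e/p)$. For each $j$ choose a maximal orthonormal family of $j$-bad vectors, and let $V(w)$ be the span of all these families. Its dimension is at most $cp^{-1/16}\log^2(e/p)\le Kp^{-1/8}$. A unit vector $z\perp V(w)$ is not $j$-bad for any $j$. Hence $\nu(|S_z|\ge\beta j^{1/\alpha}+1)\le2c_1e^{-j}$ for all $j$, and the claim follows by integration.
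\end{proof}

\subsection{Regularising a subspace}

We would like to apply Lemma \ref{lem:weight} to the weight $e^{-|f|}$, where $f=0$ is the boundary of an approximating half-space, and to add $V(w)$ to the approximating subspace. Doing so changes $f$. The next lemma shows that the procedure stabilises quickly.

\begin{lemma}\label{lem:reg}
Let $\lambda\ge1$, $0<\eps<1$ and $k\ge\eps^{-1/2}$, and let $V$ be a subspace with $\dim V\le\lambda\sqrt k$. There is a nonempty family $\cR(V)$ of at most $\exp(c(L,\lambda)k)$ pairs $(V',w)$, where $V'\supset V$ is a subspace with $\dim V'\le c(L,\lambda)\sqrt k$ and $w$ is a positive function, with the following properties.
\begin{enumerate}[(1)]
\item $\E\,w\exp(|S_z|^\alpha)\le K\E w$ whenever $z\perp V'$ and $|z|\le1/K$.
\item Let $x\in\R^d$, $t\in\R$ and $\tau>0$ satisfy $\dist(x,V)\le\tau/K$. Then there is a pair $(V',w)\in\cR(V)$ such that, writing
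\[ \frac{S_x-t}{\tau}=f+S_z\qquad\text{with }z=\frac{x-P_{V'}x}{\tau}\text{ and }f\in\Aff(V'), \]
we have $\P(e^{-|f|}>w)\le2\eps$ and $\E w\le c(L)\,(Q_x(\tau)+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each subspace $U$ fix an $\eps^2$-net of $\{e^{-|f|}:f\in\Aff(U)\}$ as in (V2), with values in $[0,1]$. For $g$ in this net put $w=e(g+\eps)$. Lemma \ref{lem:weight} applies to $w$ with $p=\eps/2$. Call $(U+V(w),w)$ a \emph{successor} of $U$.

Let $N=\lceil c_1\log^2(e/\eps)\rceil$, where $c_1$ is chosen, using \eqref{eq:tail}, so that $\P(|S_v|>1)\le\eps$ whenever $|v|\le N^{-1/2}$. Let $\cR(V)$ consist of all the pairs obtained from $V$ by passing to a successor between $1$ and $N$ times. All dimensions are at most $\lambda\sqrt k+cN\eps^{-1/8}\le c(L,\lambda)\sqrt k$. Therefore $\log|\cR(V)|\le c(L,\lambda)\sqrt k\log^3(ek)$, which gives the bound on the cardinality. Property (1) holds by construction.

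For (2), let $U_0=V$. Given $U_n$, put $f_n=(\inr{X,P_{U_n}x}-t)/\tau$. Choose $g_n$ in the net with $\E|g_n-e^{-|f_n|}|\le\eps^2$, and let $(U_{n+1},w_n)$ be the corresponding successor. The vectors $(P_{U_{n+1}}x-P_{U_n}x)/\tau$ are orthogonal and their squared norms add up to at most one. So one of them, with $n<N$, has norm at most $N^{-1/2}$. For that $n$ take $V'=U_{n+1}$, $w=w_n$ and $f=f_{n+1}$.

Outside an event $B$ of probability at most $2\eps$, we have $|f-f_n|\le1$ and $|g_n-e^{-|f_n|}|\le\eps$. Therefore
\[ e^{-|f|}\le w\le e^2e^{-|f|}+2e\eps\qquad\text{on }B^c. \]
This proves the first claim of (2). It also gives $e^{-2|f|}\le e^{-|S_x-t|/\tau}\cdot we^{|S_z|}$ on $B^c$. Note that $\E e^{-|S_x-t|/\tau}\le cQ_x(\tau)$, that $w\le2e$, and that $|a|\le|a|^\alpha+1$. By the Cauchy-Schwarz inequality and (1),
\[ \E w\le c\eps+c\sqrt{Q_x(\tau)\,\E w}, \]
and the second claim follows.
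\end{proof}

In the situation of (2), let $J=\{|f|\le|S_z|+1\}$. Then
\begin{equation}\label{eq:cross}
J\subset\{e^{-|f|}>w\}\cup\{w\exp(|S_z|^\alpha+2)\ge1\},\qquad\text{and so}\quad\P(J)\le c\,(Q_x(\tau)+\eps).
\end{equation}

\subsection{Controlling the end of the chain}

For the rest of the section,
\begin{equation}\label{eq:setup}
0<\eps<1,\qquad k=\eps m\ge\eps^{-1/2},\qquad s_0\text{ is the largest integer with }2^{s_0}\le k.
\end{equation}

\begin{proposition}\label{prop:end}
Let $1\le\lambda<1/\eps$. Let $\cV$ be a family of at most $e^{\lambda k}$ subspaces of dimension at most $\lambda\sqrt k$. For $s\ge s_0$ let $\cE_s$ be a family of at most $\exp(\lambda2^s)$ subspaces of dimension at most $\lambda2^s$. Assume that every $x\in A$ can be written as
\[ x=v+\sigma\Big(b+\sum_{s\ge s_0}y_s\Big), \]
where $v$ lies in some $V\in\cV$, $y_s$ lies in some $E_s\in\cE_s$, and
\[ 0\le\sigma\le\sigma_x(\lambda\eps),\qquad|S_b|\le\lambda\ \text{ a.s.},\qquad\sum_{s\ge s_0}(2^s/k)^{1/\alpha}|y_s|\le\lambda. \]
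If $|\cB_{s_0}|\le e^k$ and $\rho(H,\cB_{s_0})\le2\eps$ for all $H\in\cH$, then
\begin{equation}\label{eq:end}
\E\sup_{H\in\cH}[\P+\P_m](H\sd\pi_{s_0}H)\le c(L,\lambda)\,\eps.
\end{equation}
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\lambda$. Let $\cR$ be the union of the families $\cR(V)$, $V\in\cV$. Then $\log|\cR|\le ck$. We first define two events.

\vspace{0.5em}\noindent\emph{The first event.}
Consider all the sets
\begin{equation}\label{eq:simple}
\{f\le0\}\sd B\quad\text{and}\quad\{e^{-|f|}>w\},\qquad\text{where }(V',w)\in\cR,\ f\in\Aff(V'),\ B\in\cB_{s_0}.
\end{equation}
Since $m\le k^3$, (V1) shows that they have at most $e^{ck}$ traces on $2m$ points. By (V3), with probability at least $1-e^{-k}$, each of them satisfies $\P_m\le2\P+c\eps$.

\vspace{0.5em}\noindent\emph{The second event.}
For $(V',w)\in\cR$ let $w_i$ be the value of $w$ at the $i$-th sample point, and define the convex function
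\[ \Psi(y)=\sum_{i=1}^m\big(3+\log w_i+|\inr{X_i,y}|^\alpha\big)_+. \]
If $y\perp V'$ and $|y|\le1/K$, then $\E e^{\Psi(y)}\le(1+e^3K\E w)^m$ by Lemma \ref{lem:reg}(1). Hence $\Psi(y)\le e^3Km\E w+u$ with probability at least $1-e^{-u}$.

In an $n$-dimensional space, the ball of radius $1/2K$ lies in the convex hull of $5^n$ points of norm at most $1/K$. Take $u=c2^s$ and apply the union bound. With probability at least $1-e^{-k}$, for all $(V',w)\in\cR$, $s\ge s_0$ and $E\in\cE_s$,
\[ \Psi(y)\le c(m\E w+2^s)\qquad\text{for }y\in P_{V'^\perp}E,\ |y|\le1/2K. \]
For $0\le a\le1$ we have $\Psi(ay)\le a^\alpha\Psi(y)+\Psi(0)$. Taking $a^\alpha=k/2^{s+1}$, it follows that on the same event
\begin{equation}\label{eq:psi}
\Psi(y)\le c(m\E w+k)\qquad\text{for }y\in P_{V'^\perp}E,\ |y|\le\frac1{2K}\Big(\frac k{2^{s+1}}\Big)^{1/\alpha}.
\end{equation}

\vspace{0.5em}\noindent\emph{Conclusion.}
Assume that both events hold, and let $H=\{S_x\le t\}\in\cH$. If $\sigma=0$, then $H\sd\pi_{s_0}H$ is one of the sets \eqref{eq:simple}, and its empirical measure is at most $c\eps$.

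Otherwise put $\tau=4K\lambda\sigma$ and $x'=x-\sigma b$. Then $\dist(x',V)\le2\lambda\sigma\le\tau/K$ and $|S_x-S_{x'}|\le\tau$ almost surely. By \eqref{eq:sigma}, $Q_{x'}(\tau)\le Q_x(2\tau)\le c\eps$. Apply Lemma \ref{lem:reg}(2) to $x'$, $t$ and $\tau$. We obtain $V'$, $w$, $f$ and $z$ with $\E w\le c\eps$. Almost surely
\[ H\sd\{f\le0\}\subset J, \]
and $\P(J)\le c\eps$ by \eqref{eq:cross}.

Since $v\in V'$, we have $z=\sum_sz_s$ with $z_s=(\sigma/\tau)P_{V'^\perp}y_s$, and
\[ \sum_{s\ge s_0}2K(2^{s+1}/k)^{1/\alpha}|z_s|\le1. \]
So $z$ lies in the closed convex hull of the vectors that appear in \eqref{eq:psi}, and $\Psi(z)\le ck$. Each sample point in the second set in \eqref{eq:cross} contributes at least $1$ to $\Psi(z)$. The first set in \eqref{eq:cross} is of the form \eqref{eq:simple} and has probability at most $2\eps$. Hence $\P_m(J)\le c\eps$.

Finally, $\{f\le0\}\sd\pi_{s_0}H$ is of the form \eqref{eq:simple} and has probability at most $\P(J)+2\eps$, so its empirical measure is at most $c\eps$. Thus $\P_m(H\sd\pi_{s_0}H)\le c\eps$. As $2e^{-k}\le c\eps$, \eqref{eq:end} follows.
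\end{proof}

\subsection{From a chain of sets to a chain of subspaces}

\begin{proposition}\label{prop:subspaces}
Assume \eqref{eq:setup}. If $(\cB_s)$ is admissible and
\begin{equation}\label{eq:tailsum}
\sup_{H\in\cH}\sum_{s\ge s_0}2^s\rho(H,\cB_s)\le\eps k,
\end{equation}
then \eqref{eq:end} holds with a constant that depends only on $L$.
\end{proposition}

\begin{proof}
Clearly $\rho(H,\cB_{s_0})\le2\eps$. We verify the remaining hypotheses of Proposition \ref{prop:end} with $\alpha=1$, $b=0$ and $\lambda=\lambda(L)$. We may assume that $\eps$ is smaller than any given constant, since otherwise \eqref{eq:end} is trivial. By Fatou's lemma, the bound \eqref{eq:tailsum} also holds for the open half-spaces $\{S_x<t\}$, $x\in A$.

Let $\cV_s$ consist of the subspaces $V(W)$ from Lemma \ref{lem:flat}, where $W=B\setminus B'$ with $B,B'\in\cB_s$ and $\P(W)\ge\eps4^{s_0-s}$. Then $|\cV_s|\le2^{2^{s+1}}$, and the dimensions are at most $c(\log(ek)+s-s_0)$.

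Fix $x\in A$. Put $\theta=176(1+1/\kappa)\eps$ and $\sigma=\sigma_x(\theta)$, and let $[a,a+\sigma]$ be an interval of $S_x$-measure at least $\theta$. Let $q(u)=\inf\{t:F_x(t)\ge u\}$ and $u_0=\P(S_x<a)$. Then $q$ maps $(u_0,u_0+\theta)$ into $[a,a+\sigma]$. Define
\[ \delta_s(u)=\max\big\{\rho(\{S_x\le q(u)\},\cB_s),\ \rho(\{S_x<q(u)\},\cB_s)\big\}, \]
\[ r_s=\eps4^{s_0-s}+\frac{10}\theta\int_{u_0}^{u_0+\theta}\delta_s(u)\,du. \]
By \eqref{eq:tailsum},
\begin{equation}\label{eq:rs}
\sum_{s\ge s_0}2^sr_s\le22\,\eps k.
\end{equation}

Fix $s\ge s_0$ and set $h=2(1+1/\kappa)r_s$. By \eqref{eq:rs}, $r_s\le44\eps$, so $h\le\theta/2$. We claim that some $u\in(u_0,u_0+\theta-h)$ satisfies
\[ \delta_s(u)\le r_s,\qquad\delta_s(u+h)\le r_s,\qquad q(u+h)-q(u)\le10h\sigma/\theta. \]
Indeed, the integral of $q(u+h)-q(u)$ over this interval is at most $h\sigma$. By Markov's inequality, each of the three conditions fails on a set of measure at most $\theta/10$, while the interval has length at least $\theta/2$.

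For such a $u$, the slab $\{q(u)\le S_x\le q(u+h)\}$ has probability at least $h$. It is within $\rho$-distance $2r_s$ of a set $W=B\setminus B'$ with $B,B'\in\cB_s$. Hence $\P(W)\ge2r_s/\kappa$, and the slab has conditional probability at least $1-\kappa$ given $W$. By Lemma \ref{lem:flat}, the subspace $V_s=V(W)\in\cV_s$ satisfies
\[ \dist(x,V_s)\le10Kh\sigma/\theta\le c\,\sigma r_s/\eps. \]

If $\sigma=0$, then $x\in V_{s_0}$. Otherwise let $v=P_{V_{s_0}}x$ and $y_s=(P_{V_{s+1}}x-P_{V_s}x)/\sigma$. Then $x=v+\sigma\sum_{s\ge s_0}y_s$ and $|y_s|\le c(r_s+r_{s+1})/\eps$. So $\sum_s(2^s/k)|y_s|\le c$ by \eqref{eq:rs}. Proposition \ref{prop:end} now applies with $\cV=\cV_{s_0}$ and $\cE_s=\{V+V':V\in\cV_s,\,V'\in\cV_{s+1}\}$.
\end{proof}

\subsection{Putting everything together}

Let $(\cB_s)$ be admissible. By Bernstein's inequality and the union bound, for $u\ge1$, with probability at least $1-e^{-u}$, for all $s$ and all $B\in\cB_s$, $B'\in\cB_{s+1}$,
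\[ |(\P_m-\P)(1_B-1_{B'})|\le cu\Big(\sqrt{2^s\rho(B,B')/m}+2^s/m\Big). \]
Summing along the chain and integrating in $u$, we get for $s_1\le s_0$,
\begin{equation}\label{eq:chain}
\begin{split}
\E\sup_{H\in\cH}|(\P_m-\P)(1_H-1_{\pi_{s_1}H})|&\le\E\sup_{H\in\cH}[\P+\P_m](H\sd\pi_{s_0}H)\\
&\qquad+c\eps+\frac c{\sqrt m}\sup_{H\in\cH}\sum_{s=s_1}^{s_0}2^{s/2}\sqrt{\rho(H,\cB_s)}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Gamma=\Gamma(A)$ and $\eps=2\Gamma/\sqrt m$. For the upper bound we may assume that $\eps<1$. Since $\eps k=4\Gamma^2\ge1$, \eqref{eq:setup} holds. Choose $(\cB_s)$ with $\sup_H\sum_s2^{s/2}\sqrt{\rho(H,\cB_s)}\le2\Gamma$. Squaring this inequality gives \eqref{eq:tailsum}. The single event in $\cB_0$ has expected deviation at most $m^{-1/2}\le\eps$. So Proposition \ref{prop:subspaces} and \eqref{eq:chain} with $s_1=0$ yield $D_m(A)\le c\eps$. By the bounded differences inequality, the supremum exceeds its mean by $\sqrt\Delta/2$ with probability at most $\exp(-\Delta m/2)$. This gives the probability estimate.

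For the lower bound, the central limit theorem for finite subsets of $\cH$ shows that $\liminf_m\sqrt m\,D_m(A)\ge\E\sup_H|\mathbb G_H|$. For a unit vector $x$, the variable $S_x$ is centred, has variance one and has a bounded fourth moment. So $c\le F_x(0)\le1-c$, and $\E\sup_H|\mathbb G_H|\ge c$. Together with $\Gamma\lesssim1+\E\sup_H|\mathbb G_H|$, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:bernoulli}}\label{sec:bernoulli}

Here $X$ has independent coordinates that are bounded by $R$. By Section \ref{sec:examples}, Assumption \ref{ass} holds with a gaussian $Y$, so we may take $\alpha=2$.

\subsection{The upper bound}

Let $\eps$ be feasible. Then \eqref{eq:setup} holds, and we may assume that $\eps$ is small. The last term of the sum in Definition \ref{def:feasible}(1) shows that $\rho(H,\cB_{s_0})\le2\eps$.

By the majorizing measures theorem, there are sets $Z_s\subset Z$ with $|Z_s|\le2^{2^s}$ such that every $z\in Z$ has approximations $z_s\in Z_s$ with $\sum_s2^{s/2}|z-z_s|\le c\sqrt k$. Put $y_{s_0}=z_{s_0}$ and $y_s=z_s-z_{s-1}$ for $s>s_0$. Let $\cE_s$ be the family of lines spanned by the possible values of $y_s$. Then $\sum_s(2^s/k)^{1/2}|y_s|\le c$. Moreover, $|S_b|\le R$ for $b\in B_1^d$. Proposition \ref{prop:end} and \eqref{eq:chain} give $D_m(A)\le c\eps$.

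\subsection{The lower bound}

Let $(\epsilon_i)$ be independent random signs. The Bednorz-Lata\l a theorem \cite{BL} states that if $T\subset\R^n$ and $\E\sup_{t\in T}\sum_i\epsilon_it_i\le r$, then
\begin{equation}\label{eq:BL}
T\subset crB_1^n+T'\qquad\text{for a set }T'\text{ with }\ell_*(T')\le cr.
\end{equation}

Put $\eps=\max\{D_m(A),m^{-1/2}\}$ and $k=\eps m$, and let $s_0$ be as in \eqref{eq:setup}. Looking at a single half-space shows that $\eps\le cD_m(A)$. We prove that a constant multiple of $\eps$ is feasible, and we may assume that $\eps$ is small.

By symmetrization, $\E\sup_H|\sum_i\epsilon_i1_H(X_i)|\le3k$. By contraction, for any fixed event $W$,
\begin{equation}\label{eq:contr}
\E\sup_{H,H'}|(\P_m-\P)(H\sd H')|\le c\eps\qquad\text{and}\qquad\E\sup_H|(\P_m-\P)(H\cap W)|\le c\eps.
\end{equation}
Open half-spaces may be included, as they are pointwise limits of closed ones.

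\vspace{0.5em}\noindent\emph{Step 1: the chain of sets.}
Fix a sample for which $\E_\epsilon\sup_H\sum_i\epsilon_i1_H(X_i)\le ck$ and $\rho(H,H')\le\P_m(H\sd H')+c\eps$ for all $H,H'$. By \eqref{eq:BL}, $(1_H(X_i))_{i\le m}=t_1(H)+t_2(H)$, where $\|t_1(H)\|_1\le ck$ and $\ell_*(\{t_2(H):H\in\cH\})\le ck$. If $1_H(X_i)\ne1_{H'}(X_i)$, then one of the two parts changes by at least $1/2$ in coordinate $i$. Therefore
\[ \rho(H,H')\le c\eps+4|t_2(H)-t_2(H')|^2/m. \]
By the majorizing measures theorem, there is an admissible sequence with
\[ \sqrt{\rho(H,\cB_s)}\le c\sqrt\eps+a_s(H),\qquad\sum_s2^{s/2}a_s(H)\le c\eps\sqrt m. \]
It follows that $N\eps$ satisfies Definition \ref{def:feasible}(1) for every large enough $N$. It also follows that $\rho(H,\cB_{s_0})\le c_1\eps$ for all closed or open half-spaces $H$ with normal in $A$.

\vspace{0.5em}\noindent\emph{Step 2: localisation.}
Let $\theta=c_2\eps$, where $c_2$ is a large constant. The constants $c$, $c_3$ and $c_4$ in Steps 2--4 do not depend on $c_2$. For $x\in A$ let $W_x=\{S_x\in I_x\}$, where $|I_x|=\sigma_x(\theta)$ and $\P(W_x)\ge\theta$. Assign to $x$ a set $W=B\setminus B'$, with $B,B'\in\cB_{s_0}$, such that $\rho(W,W_x)\le2c_1\eps$. At most $4^k$ sets $W$ occur, and each has $\P(W)\ge\theta/2$. By Lemma \ref{lem:flat},
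\begin{equation}\label{eq:near}
\dist(x,V(W))\le K\sigma_x(\theta).
\end{equation}

Fix $W$ and let $\nu$ be the law of $X$ conditioned on $W$. Let $A_W$ consist of the vectors $x/\sigma_x(\theta)$, where $x$ is assigned to $W$ and $\sigma_x(\theta)>0$. Put $n=\lfloor\theta m/8\rfloor$.

By \eqref{eq:contr}, with probability at least $0.99$, for every $x$ assigned to $W$ at most $c_3k$ sample points lie in $W\setminus W_x$. For large $c_2$ we have $c_3k\le n/100$, and with probability at least $0.99$ at least $2n$ sample points lie in $W$. Consequently, if $X_1',\dots,X_{2n}'$ are independent with law $\nu$ and $\xi_i'=X_i'-X_{n+i}'$, then with probability at least $0.98$,
\begin{equation}\label{eq:most}
\text{for every }x\in A_W,\quad|\inr{\xi_i',x}|\le1\text{ for at least }0.99n\text{ indices }i\le n.
\end{equation}

\vspace{0.5em}\noindent\emph{Step 3: removing the conditioning.}
We couple $X$ with $X'\sim\nu$ one coordinate at a time, following \cite{Marton}. Let $\mu_j$ be the law of $X(j)$. Let $\varphi_j$ be the density, with respect to $\mu_j$, of the $\nu$-conditional law of the $j$-th coordinate given $X'(1),\dots,X'(j-1)$. Put $p_j=(1-\varphi_j(X(j)))_+$. With probability $1-p_j$ set $X'(j)=X(j)$. Otherwise draw $X'(j)$ from the normalisation of $(\varphi_j-1)_+\mu_j$. Then $X'$ has law $\nu$. Since $a\log a-a+1\ge(1-a)_+^2/2$, the chain rule for relative entropy gives $\sum_j\E p_j^2\le2\log(1/\P(W))$.

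Write $X'-X=M+U$, where $U(j)$ is the conditional expectation of $X'(j)-X(j)$ given $X$ and $X'(1),\dots,X'(j-1)$. Then $|U(j)|\le2Rp_j$. Given $X$, the coordinates of $M$ are bounded martingale differences. Hence
\begin{equation}\label{eq:MU}
\E|U|^2\le c\log(e/\eps)\qquad\text{and}\qquad\E\big[\inr{M,z}^2\,\big|\,X\big]\le c|z|^2\quad\text{for all }z.
\end{equation}
Let $V_W$ be spanned by $V(W)$ and the eigenvectors of $\E\,U\otimes U$ with eigenvalue larger than one. Then $\dim V_W\le c\log(e/\eps)$. By \eqref{eq:near}, the set $Z_W=P_{V_W^\perp}A_W$ is contained in $KB_2^d$.

\vspace{0.5em}\noindent\emph{Step 4: the width of $Z_W$.}
Assume that $A_W$ is nonempty. Take $2n$ independent copies $(X_i,X_i',M_i,U_i)$ of the coupling, and set
\[ \xi_i=X_i-X_{n+i},\qquad\bar\xi=\frac1n\sum_{i=1}^n\xi_i,\qquad\Lambda=\sup_{z\in Z_W}\inr{\bar\xi,z}. \]
Choose $x^*\in A_W$, as a function of $\bar\xi$, so that $z^*=P_{V_W^\perp}x^*$ satisfies $\inr{\bar\xi,z^*}\ge\Lambda-1$. We make three observations.
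\begin{enumerate}[$\cdot$]
\item Condition on the unordered collections $\{\xi_i(j):i\le n\}$ for all $j$. This fixes $z^*$, and the coordinates of $\xi_i$ are then independent and bounded, with means $\bar\xi(j)$. So $\E\inr{\xi_i-\bar\xi,z^*}^2\le c$.
\item Conditioning on $X_1,\dots,X_{2n}$, \eqref{eq:MU} gives $\E\inr{M_i,z^*}^2\le c$.
\item By symmetrization, contraction and the choice of $V_W$,
\[ \E\sup_{z\perp V_W,\,|z|\le1}\frac1{2n}\sum_{i=1}^{2n}|\inr{U_i,z}|\le1+c\sqrt{\E|U|^2/n}\le c. \]
\end{enumerate}
Together they show that $\E\frac1n\sum_i|\inr{\xi_i'-\bar\xi,z^*}|\le c$. So with probability at least $0.99$, we have $\inr{\xi_i',z^*}\ge\Lambda-c_4$ for at least $0.99n$ indices.

Suppose that this event and \eqref{eq:most} both hold, and that $\Lambda>c_4+1$. Then $v=x^*-z^*\in V_W$ satisfies $\inr{\xi_i',v}<0$ for at least $0.98n$ indices. But the $\xi_i'$ are independent and symmetric, and by (V1) the space $V_W$ produces at most $(en)^{2\dim V_W+2}$ sign patterns on them. So the probability that such a $v$ exists is at most $(en)^{2\dim V_W+2}e^{-cn}$. This is below $0.01$ for large $c_2$, because $n\ge c_2/(9\eps)$.

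Thus $\P(\Lambda\le c_4+1)\ge0.96$. As $\Lambda$ is a convex, $Kn^{-1/2}$-Lipschitz function of the bounded independent variables $\xi_i(j)$, the Efron-Stein inequality gives $\mathrm{Var}\,\Lambda\le c$. Hence $\E\Lambda\le c$.

The $\xi_i(j)$ are symmetric and $\E|\xi_i(j)|\ge1/R$. By Jensen's inequality and contraction, $\E\sup_{z\in Z_W}\sum_{i,j}\epsilon_{ij}z_j\le cn$. Apply \eqref{eq:BL} to $\{(z,\dots,z):z\in Z_W\}\subset\R^{nd}$ and average the $n$ blocks. The averaging map has norm $1/n$ between the $\ell_1$ spaces and $1/\sqrt n$ between the $\ell_2$ spaces. Therefore
\[ Z_W\subset cB_1^d+Z_W',\qquad\text{where }\ell_*(Z_W')\le c\sqrt n\ \text{ and }\ Z_W'\subset cB_2^d. \]

\vspace{0.5em}\noindent\emph{Step 5: conclusion.}
Constants may now depend on $c_2$. Let $Z'$ be the convex hull of $0$ and all the sets $Z_W'$. There are at most $4^k$ of them, so gaussian concentration gives $\ell_*(Z')\le c\sqrt k$. Every $x\in A$ lies in $V_W+\sigma_x(\theta)(cB_1^d+Z')$ for some $W$; when $\sigma_x(\theta)=0$ this follows from \eqref{eq:near}. By \eqref{eq:sigma}, $N\theta$ satisfies Definition \ref{def:feasible}(2) with $Z=Z'/N$, for a large enough constant $N$. Together with Step 1, this shows that $\eps_m(A)\le N\theta\le cD_m(A)$. \qed

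\section{On the assumptions}\label{sec:assumptions}

\subsection{Vectors that satisfy Assumption \ref{ass}}\label{sec:examples}

\emph{Independent coordinates.}
Let $X$ be isotropic, with independent coordinates that satisfy $\P(|X(j)|\ge u)\le2e^{-u/R}$. Let $Y$ have independent coordinates with density $e^{-|u|/4R}/8R$. This vector satisfies the Poincar\'e inequality with $L=8R$. For $u\ge0$,
\[ \E(\pm X(j)-u)_+\le2Re^{-u/R}\le\E(Y(j)-u)_+. \]
Since both variables are centred, $Y(j)$ dominates $X(j)$ in the convex order. The convex order tensorizes, and (a) follows. If $|X(j)|\le R$, then $X(j)$ is dominated by $R$ times a random sign, and one can take $Y=R\sqrt{\pi/2}\,G$.

For (b) we follow \cite{Ball,RV}. There is $\beta=\beta(R)>0$ such that the characteristic functions $\phi_j$ of the coordinates satisfy $|\phi_j(u)|\le e^{-u^2/4}$ for $|u|\le\beta$. Let $a_j=|Pe_j|^2$, so that $\sum_ja_j=n$. Let $g$ be a standard gaussian variable. We may assume that $Pv=v$. By the geometric Brascamp-Lieb inequality \cite{Ball},
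\begin{align*}
\E e^{-\beta^2|PX-v|^2/2}&\le\E\prod_j|\phi_j(\beta\inr{G,Pe_j})|\le\prod_{j:\,a_j>0}\Big(\E|\phi_j(\beta\sqrt{a_j}\,g)|^{1/a_j}\Big)^{a_j}\\
&\le\Big(\E\exp\big(-\beta^2g^21_{\{|g|\le1\}}/4\big)\Big)^n=e^{-cn}.
\end{align*}
Markov's inequality now gives (b).

\emph{Log-concave vectors.}
Part (a) holds with $Y=X$, by the recent proof of the Kannan-Lov\'asz-Simonovits conjecture (see \cite{BKL}). By the slicing theorem \cite{KL}, an $n$-dimensional marginal of $X$ has density at most $c^n$, which gives (b).

\emph{Convex concentration.}
Such a vector is subgaussian, so it is dominated in the convex order by a multiple of $G$ \cite{vH}. Part (b) follows from the concentration of the convex function $|PX-v|$, whose second moment is at least $n$.

\subsection{Proof of Theorem \ref{thm:iff}}

By Theorem \ref{thm:main}, (2) implies (1). For the converse we need a simple estimate. Suppose that $|A|=M$, and that every $H\in\cH$ is within $\rho$-distance $\delta$ of a half-space with a fixed normal $e$. Then
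\begin{equation}\label{eq:cluster}
\Gamma(A)\lesssim1+\sqrt{\delta\log M}.
\end{equation}
Indeed, the half-spaces with a given normal are nested, so they have an $\eta$-net of cardinality at most $1+1/\eta$. Use such nets for $e$ while $2^{s-1}<\log_2M$, and for all $x\in A$ afterwards.

Assume (1). Let $u\ge10$ and suppose that $\beta=\P(\zeta\le-u)>0$. Put $\delta=10/u$, $M=\lceil2\beta^{-m}\rceil$ and
\[ e=n^{-1/2}(e_1+\dots+e_n),\qquad A=\{e+\delta e_{n+j}:1\le j\le M\}. \]
For large $n$ the law of $S_e$ is close to gaussian in the Kolmogorov distance. Then $\rho(\{S_x\le t\},\{S_e\le t\})\le\delta$ for all $x\in A$ and $t\in\R$, so \eqref{eq:cluster} applies.

With probability at least $1-\exp(-2)$, independently of the first $n$ coordinates, there is $j$ with $X_i(n+j)\le-u$ for all $i\le m$. The corresponding $x\in A$ satisfies $F_{m,x}(-3)\ge F_{m,e}(7)$. By Chebyshev's inequality, $F_e(7)\ge48/49$ and $F_x(-3)\le2/9$. Hence $D_m(A)\ge1/2$, and (1) gives
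\[ 1\lesssim C\Big(m^{-1/2}+\sqrt{\delta\log(1/\beta)}\Big). \]
Letting $m\to\infty$, we get $\beta\le\exp(-cu/C^2)$ for an absolute constant $c$. The same argument applies to $-\zeta$, and (2) follows. \qed

\subsection{The need for part (b)}\label{sec:needb}

Let $0<p\le1/4$, $M=\lceil2p^{-m}\rceil$ and $a=\sqrt{6/7}$. Define $X=(X(0),\dots,X(M))$ by tossing a fair coin.
\begin{enumerate}[$\cdot$]
\item On heads, $X(0)$ is uniform on $[0,2a]$, and the other coordinates are independent random signs multiplied by $\sqrt{2-2p}$.
\item On tails, $X(0)=-a$, and the other coordinates are independent, equal to $1$ and to $-1$ with probability $p$ each, and to $0$ otherwise.
\end{enumerate}
This vector is isotropic, and it is dominated in the convex order by an absolute multiple of $G$.

Let $A=\{e_0+pe_j:1\le j\le M\}$. Then \eqref{eq:cluster} applies with $e=e_0$ and $\delta\sim p$, so $\Gamma(A)/\sqrt m\lesssim m^{-1/2}+\sqrt{p\log(1/p)}$. On the other hand, with probability at least $1-\exp(-2)$, some coordinate equals $-1$ at every sample point for which the coin shows tails. Testing at $t=-a-p/2$ gives $D_m(A)\ge1/4$. So the upper bound of Theorem \ref{thm:main} fails as $p\to0$ and $m\to\infty$.

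\section{Application: The uniform central limit theorem}\label{sec:clt}

Let $X=(X(j))_{j\ge1}$ be a sequence of independent, centred, uniformly subexponential random variables of variance one. For $x\in\ell_2$ put $S_x=\sum_jx_jX(j)$. Recall that $\cH$ is \emph{pregaussian} if $\mathbb G$ has a tight version in $\ell_\infty(\cH)$, and \emph{Donsker} if $\sqrt m(\P_m-\P)$ converges in law to that version.

\begin{theorem}\label{thm:clt}
For every countable $A\subset\ell_2$, the class $\cH$ is Donsker if and only if it is pregaussian.
\end{theorem}

\begin{proof}
Only sufficiency needs a proof. Let $\cH$ be pregaussian and fix $\eta>0$. The process $\mathbb W_H=\mathbb G_H+\P(H)g$, with $g$ an independent standard gaussian variable, has canonical metric $\sqrt\rho$. We can split $\cH$ into finitely many parts, on each of which the expected oscillation of $\mathbb W$ is as small as we wish. Apply the majorizing measures theorem to each part and merge the resulting sequences. This gives an admissible sequence and an index $s_1$ with
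\[ \sup_{H\in\cH}\sum_{s\ge s_1}2^{s/2}\sqrt{\rho(H,\cB_s)}\le\eta. \]
Let $\eps=\eta/\sqrt m$, so that $\eps k=\eta^2$. For large $m$ we have $s_0\ge s_1$, and both \eqref{eq:setup} and \eqref{eq:tailsum} hold.

The projection of $X$ onto the span of a finite subset of $A$ satisfies Assumption \ref{ass} with a constant that does not depend on the subset. This follows from Section \ref{sec:examples} by truncating the series. Apply Proposition \ref{prop:subspaces} and \eqref{eq:chain} to finite subsets of $A$. By monotone convergence,
\[ \limsup_{m\to\infty}\sqrt m\,\E\sup_{H\in\cH}|(\P_m-\P)(1_H-1_{\pi_{s_1}H})|\le c\eta. \]
Since $\cB_{s_1}$ is finite and $\eta$ is arbitrary, the empirical process is asymptotically tight \cite[Theorem 1.5.6]{VW}, and $\cH$ is Donsker.
\end{proof}

\appendix
\section{The entropy of half-spaces}

The parameter $\Gamma(A)$ is defined through the metric $\rho$. Its covering numbers can be read off from the Euclidean geometry of $A$ and the functions $\sigma_x$.

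Let $\mathcal N(\eps)$ be the smallest number of events such that every $H\in\cH$ is within $\rho$-distance $\eps$ of one of them. Let $\mathcal M(\eps)$ be the smallest number of subspaces of dimension at most $c_0\log(e/\eps)$ such that every $x\in A$ is within distance $\sigma_x(\eps)$ of one of them.

\begin{proposition}
Under Assumption \ref{ass} there are $c_0,c_1,c_2$, depending only on $L$, such that for $0<\eps<1/c_1$,
\[ \log\mathcal M(c_1\eps)\le2\log\mathcal N(\eps)\qquad\text{and}\qquad\log\mathcal N(c_1\eps)\le\log\mathcal M(\eps)+c_2/\sqrt\eps. \]
\end{proposition}

\begin{proof}
Let $\theta=2(1+1/\kappa)\eps$ and $x\in A$. A slab of width $\sigma_x(\theta)$ and probability at least $\theta$ is within $\rho$-distance $2\eps$ of one of $\mathcal N(\eps)^2$ sets $W$. By Lemma \ref{lem:flat} and \eqref{eq:sigma}, $\dist(x,V(W))\le K\sigma_x(\theta)\le\sigma_x(c_1\eps)$ when $c_1\eps\ge\lceil K\rceil\theta$. This is the first inequality, provided that $c_0$ is large in terms of $c_1$.

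For the second, let $\dist(x,V)\le\sigma_x(\eps)$, and apply Lemma \ref{lem:reg} with $k=\eps^{-1/2}$. If $\sigma_x(\eps)=0$, then $x\in V$. Otherwise take $\tau=K\sigma_x(\eps)$ and use \eqref{eq:sigma} and \eqref{eq:cross}. In both cases $\{S_x\le t\}$ is within $\rho$-distance $c\eps$ of a set $\{f\le0\}$ with $f\in\Aff(V')$ and $(V',w)\in\cR(V)$, where $c$ does not depend on $c_0$. By (V2), these sets have an $\eps$-net of cardinality at most $\exp(c_2/\sqrt\eps)$.
\end{proof}

By the inequalities of Sudakov and Dudley,
\[ c\sup_{0<\eps<1}\sqrt{\eps\log\mathcal M(\eps)}\le\Gamma(A)\le c'\Big(1+\int_0^1\sqrt{\frac{\log\mathcal M(\eps)}\eps}\,d\eps\Big). \]
If $A\subset S^{d-1}$ and the marginals have densities bounded by $D$, then $\sigma_x(\eps)\ge\eps/D$. So $\mathcal M(\eps)$ is at most the Euclidean covering number of $A$ at scale $\eps/D$, which is the quantity that underlies $\gamma_1(A)$ in \eqref{eq:BM}. For the Bernoulli vector, the Berry-Esseen theorem gives $\sigma_x(\eps)\gtrsim\eps$ as long as $\eps\ge c\|x\|_3^3$. Below that level $\sigma_x$ reflects the arithmetic structure of $x$.

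\end{document}
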